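\documentclass[11pt,a4paper]{amsart}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\re}{Re}

\title[Half-canonical non-vanishing and geometric genus]{Half-canonical Non-vanishing and Geometric Genus for Smooth Weighted Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth well formed weighted complete intersection of general type of dimension $n>0$, with $\omega_X\simeq\cO_X(\iota)$. Przyjalkowski showed that $\cO_X(m)$ has a nonzero section for all $m\ge\iota$, so that $p_g(X)>0$. We lower this threshold to $m>\iota/2$ for odd $n$ and to $\iota/2+O(\iota/\log\iota)$ for even $n$, and we show that the constant $1/2$ is optimal in every dimension. We also find the least value of $p_g(X)$ in each dimension: it is $n/2$ for even $n$ and $(n+3)/2$ for odd $n$.
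\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety with ample canonical class may have no holomorphic form of top degree, as fake projective planes show~\cite{Mumford}. Przyjalkowski~\cite[Theorem~1.1]{Prz26} proved that this does not happen for smooth well formed weighted complete intersections of positive dimension: their geometric genus is positive or, equivalently, their Hodge level is maximal. In this paper we ask how far below the canonical class the existence of sections persists, and how small the geometric genus can be.

Let $X\subset\PP(a_0,\ldots,a_N)$ be a smooth well formed weighted complete intersection of general type, and write $\omega_X\simeq\cO_X(\iota_X)$. Put
\[
F_X=\max\{m\in\Z\mid H^0(X,\cO_X(m))=0\},\qquad
\alpha_X=\min\{m>0\mid H^0(X,\cO_X(m))\ne0\}.
\]
If no degree of $X$ equals a weight, then $\alpha_X$ is the smallest weight and $F_X$ is the Frobenius number of the weights, that is, the largest integer outside the semigroup they generate.

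The inequality $F_X\le\iota_X$ is predicted by the Ambro--Kawamata conjecture~\cite[Conjecture~2.1]{Kawamata} and by its arithmetic version due to Pizzato, Sano, and Tasin~\cite[Conjecture~4.8]{PST17}. In codimension at most three it follows from~\cite{PST17,JiangYu,Passantino}. Przyjalkowski obtained $F_X<\iota_X$ in every codimension~\cite[Lemma~4.1]{Prz26}, which contains the theorem quoted above. Yu~\cite{Yu} then proved the Ambro--Kawamata conjecture for all quasismooth weighted complete intersections. In all these results the threshold is the canonical class. Our main result is that in the smooth case essentially half of it suffices.

\begin{theorem}\label{thm:main}
Let $X$ be an $n$-dimensional smooth well formed weighted complete intersection of general type, $n>0$, and let $m$ be an integer.
\begin{enumerate}
\item[(i)] If $n$ is odd and $2m>\iota_X$, then $H^0(X,\cO_X(m))\ne0$.
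\item[(ii)] If $n$ is even and $2m\ge\iota_X+\alpha_X$, then $H^0(X,\cO_X(m))\ne0$.
\item[(iii)] For every $n$ one has
\[
\max\left\{\alpha_X-1,\ \alpha_X\log_2\frac{\alpha_X}{2}\right\}\le\frac{\iota_X}{n+1}.
\]
\end{enumerate}
In particular, $F_X\le\frac23\iota_X$, and
\[
F_X\le\frac{\iota_X}{2}+O\left(\frac{\iota_X}{\log\iota_X}\right)
\]
as $\iota_X\to\infty$, with an absolute implied constant.
\end{theorem}

For coprime $a,b>1$, a general intersection of $n+1$ hypersurfaces of degree $ab$ in $\PP(a^{(n+1)},b^{(n+1)})$ has $F_X=ab-a-b=\iota_X/(n+1)$. Here $a^{(r)}$ stands for $r$ weights equal to $a$. So the bound $F_X\le\iota_X/2$ is attained by curves. These examples may suggest that the constant should decrease as the dimension grows, but it does not.

\begin{theorem}\label{thm:sharp}
For every $n>0$ and every $\varepsilon>0$ there exist $n$-dimensional smooth well formed weighted complete intersections $X$ of general type with arbitrarily large $\iota_X$ and
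\[
F_X>\left(\frac12-\varepsilon\right)\iota_X.
\]
Consequently, in each fixed dimension $n>0$ one has
\[
\limsup_{\iota_X\to\infty}\frac{F_X}{\iota_X}=\frac12.
\]
\end{theorem}

\begin{remark}
For odd $n$ the two theorems give $\sup F_X/\iota_X=1/2$. For even $n$ they determine the threshold only asymptotically: we do not know whether the condition in Theorem~\ref{thm:main}(ii) can be weakened to $2m>\iota_X$.
\end{remark}

We now turn to the geometric genus. Lower bounds depending on the numbers of even weights and degrees are given in~\cite[Corollary~5.1]{Prz26}, and by~\cite[Corollary~5.2]{Prz26} one has $p_g(X)\ge2$ outside one family of surfaces. The optimal bound in each dimension is the following.

\begin{theorem}\label{thm:pg}
Let $X$ be as in Theorem~\ref{thm:main}. Then
\[
p_g(X)\ge
\begin{cases}
n/2,& n\text{ even},\\
(n+3)/2,& n\text{ odd},
\end{cases}
\]
and the bound is attained for every $n>0$. Suppose that $n\ge2$ and that no degree of $X$ equals a weight, and put $r=\lfloor n/2\rfloor+1$. Then equality holds if and only if $X$ is an intersection of $r$ sextics in $\PP(1^{(r-1)},2^{(r)},3^{(r)})$ for even $n$, or in $\PP(1^{(r+1)},2^{(r-1)},3^{(r)})$ for odd $n$.
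\end{theorem}

Our starting point is the observation from~\cite{Prz26} that the numerator of the Hilbert series of $X$ is a product of cyclotomic polynomials. An argument of Rodriguez-Villegas~\cite{RV} then places all roots of the Hilbert polynomial on the line $\re z=\iota_X/2$. This controls the sign and the growth of the Hilbert polynomial below the canonical class, where it differs from the Hilbert function. The difference is given by duality, and it has a favourable sign in odd dimension. In even dimension we first cut by a section of least degree, and we bound this degree by the Schwarz lemma. The examples in Theorem~\ref{thm:sharp} are built from many primes lying in a short interval, and a degree without sections is found by a probabilistic argument. Theorem~\ref{thm:pg} comes from a refinement of the coefficient comparison in~\cite{Prz26}.

\medskip

We fix notation in Section~2 and study the Hilbert polynomial in Section~3. The three theorems are proved in Sections~4, 5, and~6. Section~7 gives two consequences.

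\section{Preliminaries}

We work over $\C$ and use~\cite{PSbook} as a general reference. A weighted projective space $\PP=\PP(a_0,\ldots,a_N)$ is \emph{well formed} if any $N$ of its weights have greatest common divisor $1$. In this case its singular points are those at which the weights of the nonzero coordinates have a common divisor greater than $1$. A subvariety $X\subset\PP$ is \emph{well formed} if $\PP$ is, and $X\cap\operatorname{Sing}\PP$ has codimension at least $2$ in $X$.

Let $X\subset\PP$ be a smooth well formed subvariety of dimension $n=N-k>0$ whose ideal is generated by a regular sequence $f_1,\ldots,f_k$ of degrees $d_1,\ldots,d_k$. Put
\[
A=\C[x_0,\ldots,x_N]/(f_1,\ldots,f_k),\qquad h_m=\dim A_m,\qquad
\iota_X=\sum_{j=1}^kd_j-\sum_{i=0}^Na_i,
\]
so that $h_m=0$ for $m<0$. By~\cite[Proposition~3.7.1]{PSbook}, the variety $X$ does not meet $\operatorname{Sing}\PP$. Hence $\cO_X(1)$ is an ample line bundle whose $m$-th power is $\cO_X(m)$. Moreover,
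\[
H^0(X,\cO_X(m))=A_m,\qquad \omega_X\simeq\cO_X(\iota_X)
\]
by~\cite[Corollary~5.1.13(i) and Theorem~5.3.2]{PSbook}. We assume throughout that $X$ is of general type, that is, $\iota_X>0$, and we abbreviate $\iota=\iota_X$ and $\alpha=\alpha_X$. Thus $p_g(X)=h_\iota$.

Since $h_0=1$, the smooth variety $X$ is connected, and so $A$ is a domain. Multiplication by a nonzero element of $A_\alpha$ is injective, whence
\begin{equation}\label{eq:mono}
h_m\le h_{m+\alpha}\qquad\text{for all }m\in\Z.
\end{equation}
If $d_j\ne a_i$ for all $i,j$, then every $x_i$ is nonzero in $A$. In this case $h_m>0$ exactly when $m$ lies in the semigroup generated by the weights, which gives the description of $F_X$ and $\alpha_X$ in the introduction.

By~\cite[Proposition~3.8.1]{PSbook}, every integer $e\ge2$ divides at least as many degrees as weights. This has the following consequence, where $\Phi_e$ is the $e$-th cyclotomic polynomial.

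\begin{proposition}[{\cite[Lemma~3.1]{Prz26}}]\label{prop:cyclo}
The Hilbert series of $A$ is
\[
P(t)=\sum_{m\ge0}h_mt^m=\frac{\prod_j(1-t^{d_j})}{\prod_i(1-t^{a_i})}=\frac{Q(t)}{(1-t)^{n+1}},
\]
where $Q$ is a product of polynomials $\Phi_e$ with $e\ge2$, of total degree $q=\iota+n+1$.
\end{proposition}

In particular, $Q$ is palindromic, $\delta=Q(1)$ is a positive integer, and
\begin{equation}\label{eq:roots}
Q(t)=\prod_{l=1}^q(1-\zeta_lt),\qquad |\zeta_l|=1,\quad\zeta_l\ne1.
\end{equation}

\section{The Hilbert polynomial and its roots}

Write $Q(t)=\sum_{i=0}^q q_it^i$. The Hilbert polynomial of $A$ is
\begin{equation}\label{eq:chi}
\chi(z)=\sum_{i=0}^qq_i\binom{z-i+n}{n},
\end{equation}
where binomial coefficients are regarded as polynomials in the upper argument. It has degree $n$ and leading coefficient $\delta/n!$. The first lemma is the numerical form of Serre duality.

\begin{lemma}\label{lem:duality}
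For every $m\in\Z$ one has $\chi(m)=h_m+(-1)^nh_{\iota-m}$.
\end{lemma}

\begin{proof}
Let $b_j$ be the coefficient of $t^j$ in $(1-t)^{-n-1}$, with $b_j=0$ for $j<0$. Then
\[
\binom{j+n}{n}=b_j+(-1)^nb_{-j-n-1}\qquad\text{for all }j\in\Z.
\]
Substitute this into~\eqref{eq:chi}. We have $\sum_iq_ib_{m-i}=h_m$, and the equalities $q_i=q_{q-i}$ give
\[
\sum_iq_ib_{i-m-n-1}=\sum_iq_ib_{\iota-m-i}=h_{\iota-m}.\qedhere
\]
\end{proof}

The next proposition is essentially due to Rodriguez-Villegas~\cite{RV}; see also~\cite{Golyshev,Manivel} for complete intersections of general type in other ambient varieties. We give his argument in the form we need.

\begin{proposition}\label{prop:line}
All roots of $\chi$ lie on the line $\re z=\iota/2$. Consequently,
\begin{equation}\label{eq:taylor}
\chi\left(\frac\iota2+\tau\right)=\frac{\delta}{n!}\tau^n+\sum_{1\le j\le n/2}\kappa_j\tau^{n-2j},\qquad\kappa_j\ge0.
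\end{equation}
\end{proposition}

\begin{proof}
For $|\zeta|=1$, $\zeta\ne1$, define an operator on $\C[\tau]$ by
\[
(D_\zeta g)(\tau)=g(\tau+\tfrac12)-\zeta g(\tau-\tfrac12).
\]
It preserves degrees. Put
\[
B_j(\tau)=\prod_{l=1}^j\left(\tau+l-\frac{j+1}2\right),\qquad B_0=1.
\]
Then $n!\binom{z+n}n=B_n(z+\frac{n+1}2)$. If $f(z)=g(z-c)$, then $f(z)-\zeta f(z-1)=(D_\zeta g)(z-c-\frac12)$. Since $\frac q2-\frac{n+1}2=\frac\iota2$, formulas~\eqref{eq:roots} and~\eqref{eq:chi} give
\begin{equation}\label{eq:operators}
n!\,\chi\left(\frac\iota2+\tau\right)=(D_{\zeta_1}\cdots D_{\zeta_q}B_n)(\tau).
\end{equation}

For $0\le j\le n$, let $\mathcal C_j$ be the set of polynomials $B_jg$ of degree $n$ such that all roots of $g$ lie on the imaginary axis. For $j\ge1$ we have $B_j(\tau\pm\frac12)=(\tau\pm\frac j2)B_{j-1}(\tau)$, and therefore
\[
D_\zeta(B_jg)=B_{j-1}(\tau)\Bigl[(\tau+\tfrac j2)\,g(\tau+\tfrac12)-\zeta\,(\tau-\tfrac j2)\,g(\tau-\tfrac12)\Bigr].
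\]
If $c>0$ and $\re\xi=0$, then $|\tau+c-\xi|>|\tau-c-\xi|$ for $\re\tau>0$, and the opposite strict inequality holds for $\re\tau<0$. Comparing linear factors, we see that the two terms in the brackets have different absolute values whenever $\re\tau\ne0$. Thus $D_\zeta\mathcal C_j\subset\mathcal C_{j-1}$. Since $n>0$, the same comparison of $g(\tau+\frac12)$ with $g(\tau-\frac12)$ shows that $D_\zeta\mathcal C_0\subset\mathcal C_0$.

Now $B_n\in\mathcal C_n$ and $q>n$, so the polynomial~\eqref{eq:operators} lies in $\mathcal C_0$. This is the first assertion. The polynomial has real coefficients, so it equals $\delta$ times a product of factors of the form $\tau$ and $\tau^2+c$ with $c>0$. This gives~\eqref{eq:taylor}.
\end{proof}

\section{Proof of Theorem 1.1}

To bound $\alpha$ we need an inequality for polynomials with roots on the unit circle. It is a special case of an estimate of Carneiro and Vaaler~\cite[Section~8]{CV}. We include a direct proof.

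\begin{lemma}\label{lem:schwarz}
Let $\Pi$ be a real polynomial of degree $E>0$ whose roots lie on the unit circle and are different from $1$. If $\Pi\equiv1\pmod{t^a}$ for an integer $a\ge1$, then $\Pi(1)\le2^{E/a}$.
\end{lemma}

\begin{proof}
Put $\phi(t)=t\Pi'(t)/\Pi(t)$. Summing over the roots $\zeta$ of $\Pi$, we get
\[
\phi(t)=\sum_\zeta\frac t{t-\zeta}=\frac E2-\frac12\sum_\zeta\frac{\zeta+t}{\zeta-t},
\]
so $\re\phi(t)<E/2$ for $|t|<1$. Hence $\phi/(E-\phi)$ is a holomorphic map from the unit disc to itself, and it vanishes to order at least $a$ at the origin. By the Schwarz lemma its absolute value is at most $|t|^a$. For real $0<t<1$ this yields $\phi(t)\le Et^a/(1+t^a)$. As $\Pi$ is positive on $[0,1]$, we obtain
\[
\log\Pi(1)=\int_0^1\phi(t)\frac{dt}t\le E\int_0^1\frac{t^{a-1}}{1+t^a}\,dt=\frac Ea\log2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=m-\iota/2$.

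(i) Let $n$ be odd and $\tau>0$. Lemma~\ref{lem:duality} and~\eqref{eq:taylor} give
\[
h_m=\chi(m)+h_{\iota-m}\ge\frac\delta{n!}\tau^n>0.
\]

(ii) Let $n$ be even. By~\eqref{eq:taylor}, the value $\chi(\iota/2+\tau)$ is a nonnegative strictly increasing function of $|\tau|$. By Lemma~\ref{lem:duality} and~\eqref{eq:mono},
\[
\chi(m)-\chi(m-\alpha)=h_m-h_{m-\alpha}-(h_{\iota-m+\alpha}-h_{\iota-m})\le h_m.
\]
If $\tau>\alpha/2$, then $|\tau|>|\tau-\alpha|$, so the left-hand side is positive. If $\tau=\alpha/2$, then $\iota-m=m-\alpha$, and
\[
0<\chi(m)=h_m+h_{m-\alpha}\le2h_m.
\]
In both cases $h_m>0$.

(iii) By the definition of $\alpha$ we have $P(t)\equiv1\pmod{t^\alpha}$. Therefore Lemma~\ref{lem:schwarz} applies with $a=\alpha$ to
\[
\Pi(t)=(1-t^\alpha)^{n+1}P(t)=(1+t+\cdots+t^{\alpha-1})^{n+1}Q(t).
\]
This polynomial has degree $\iota+(n+1)\alpha$, and $\Pi(1)=\delta\alpha^{n+1}\ge\alpha^{n+1}$. Hence $(n+1)\log_2\alpha\le\iota/\alpha+n+1$, that is,
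\begin{equation}\label{eq:alpha}
\alpha\log_2\frac\alpha2\le\frac\iota{n+1}.
\end{equation}

The inequality $\alpha-1\le\iota/(n+1)$ is trivial for $\alpha=1$ and follows from~\eqref{eq:alpha} for $\alpha\ge4$. For the other two values, take the logarithm of $P(t)\equiv1\pmod{t^\alpha}$ to get
\[
\sum_{l=1}^q\zeta_l^j=n+1\qquad\text{for }1\le j<\alpha.
\]
Let $\mu$ be the M\"obius function, extended by zero to non-integers. For $e\ge2$ the sum of the roots of $\Phi_e$ is $\mu(e)\le\frac12\deg\Phi_e$. So if $\alpha=2$, then $n+1\le q/2$, that is, $\iota\ge n+1$. The sum of $\zeta+\zeta^2$ over the roots of $\Phi_e$ is $2\mu(e)+2\mu(e/2)$. This number is at most $2$ for all $e$ and is nonpositive for $e=2,3,4,6$, so it is at most $\frac12\deg\Phi_e$ as well. So if $\alpha=3$, then $2(n+1)\le q/2$, that is, $\iota\ge3(n+1)$. This proves~(iii).

Finally, $2F_X\le\iota$ for odd $n$, while for even $n$ we have
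\begin{equation}\label{eq:even}
2F_X\le\iota+\alpha-1\le\frac{n+2}{n+1}\,\iota\le\frac43\,\iota.
\end{equation}
If $\iota\ge2$ and $\alpha\ge2\sqrt\iota$, then~\eqref{eq:alpha} gives $\alpha\le\iota/\log_2\iota$. Thus $\alpha=O(\iota/\log\iota)$, and the last assertions follow.
\end{proof}

\section{Proof of Theorem 1.2}

Fix $n>0$ and $0<\varepsilon<1/2$. Let $s>n$ be a large integer. All asymptotic notation in this section refers to $s\to\infty$.

Put $L=s^{7n}$. For large $s$ the interval $(L,2L]$ contains at least $L/(2\log L)$ primes. Divide it into $L/s^2$ intervals of length $s^2$. One of them contains at least $s^2/(14n\log s)\ge s$ primes, so we can choose primes
\[
L<p_1<\cdots<p_s\le2L,\qquad p_s-p_1<s^2.
\]
Put
\[
u=p_1\cdots p_s,\qquad w=u+1,\qquad V=L^{2n}s^{-6n}u.
\]
Then $V$ is an integer and $u=o(V)$. By the Chinese remainder theorem, there are integers $v_1,\ldots,v_s$ with
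\[
V\le v_l<V+u,\qquad v_l\equiv1\pmod{p_l},\qquad v_l\equiv0\pmod{p_i}\quad\text{for }i\ne l.
\]
In particular, $u$ divides $p_lv_l$.

Below $J$ denotes an $n$-element subset of $\{1,\ldots,s\}$. Put
\[
p_J=\prod_{i\in J}p_i,\qquad c_{J,l}=\prod_{i\in J}(p_i-p_l)^2\quad\text{for }l\notin J.
\]

\begin{lemma}\label{lem:relation}
For every $J$ there is a positive integer $e_J$ such that
\[
p_J^2w=e_Ju+\sum_{l\notin J}c_{J,l}v_l.
\]
\end{lemma}

\begin{proof}
Consider the difference $p_J^2w-\sum_{l\notin J}c_{J,l}v_l$. For $i\in J$ each of its terms is divisible by $p_i$. For $l\notin J$ it is congruent to $p_J^2-c_{J,l}\equiv0$ modulo $p_l$. Hence it is divisible by $u$. It is positive because
\[
\sum_{l\notin J}c_{J,l}v_l\le s\cdot s^{4n}\cdot2V=2s^{1-2n}L^{2n}u\le L^{2n}u<p_J^2w.\qedhere
\]
\end{proof}

Put $K=(n+1)\binom sn$ and
\[
\PP=\PP\bigl(u^{(n+1)},v_1,\ldots,v_s,w^{(K)}\bigr).
\]
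Denote the coordinates of weight $u$ by $x=(x_0,\ldots,x_n)$, the coordinate of weight $v_l$ by $y_l$, and the coordinates of weight $w$ by $z=(z_1,\ldots,z_K)$. Define $X\subset\PP$ by the $s+K$ equations
\begin{align}
y_l^{p_l}&=g_l(x), && 1\le l\le s,\label{eq:first}\\
R_{J,\nu}(z)&=G_{J,\nu}(x)\prod_{l\notin J}y_l^{c_{J,l}}, && |J|=n,\quad0\le\nu\le n.\label{eq:second}
\end{align}
Here $g_l$, $R_{J,\nu}$, and $G_{J,\nu}$ are general forms of ordinary degrees $p_lv_l/u$, $p_J^2$, and $e_J$, respectively. The equations~\eqref{eq:first} are weighted homogeneous of degrees $p_lv_l$. By Lemma~\ref{lem:relation}, the equations~\eqref{eq:second} are weighted homogeneous of degrees $p_J^2w$.

\begin{lemma}\label{lem:smooth}
The scheme $X$ is a smooth well formed weighted complete intersection of dimension $n$, and $\iota_X=(1+o(1))\,sp_1V$.
\end{lemma}

\begin{proof}
Let $Y\subset\Af^{n+1+s}\setminus\{0\}$ be given by~\eqref{eq:first}. At each point of $Y$ we have $x\ne0$. The hypersurfaces $g_l=0$ form a simple normal crossing divisor in $\PP^n$. Hence at most $n$ of the coordinates $y_l$ vanish at a point of $Y$, and the differentials of the corresponding forms $g_l$ are linearly independent there. For every other $l$, the differential of the $l$-th equation has a nonzero coefficient at $dy_l$. So $Y$ is smooth of pure dimension $n+1$.

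Let $W\subset\Af^{n+1+s+K}$ be the scheme given by~\eqref{eq:first} and~\eqref{eq:second}. We claim that $x\ne0$ and $z\ne0$ at each point of $W\setminus\{0\}$. If $x=0$, then $y=0$, and the $K$ general forms $R_{J,\nu}$ in $K$ variables vanish at $z$; thus $z=0$. Suppose that $x\ne0$ and $z=0$. Choose $J$ containing all indices $l$ with $y_l=0$. Then~\eqref{eq:second} gives $G_{J,0}(x)=\cdots=G_{J,n}(x)=0$. This is impossible for $n+1$ general forms in $n+1$ variables, which proves the claim.

Thus $W\setminus\{0\}$ is cut out by~\eqref{eq:second} in the smooth variety $Y\times(\Af^K\setminus\{0\})$. Each of these equations is a general member of a linear system that contains $z_1^{p_J^2},\ldots,z_K^{p_J^2}$, and so has no base points there. By Bertini's theorem, $W\setminus\{0\}$ is smooth of pure dimension $n+1$. It is nonempty, because $W$ has dimension at least $n+1$ at the origin. Therefore the equations form a regular sequence. The cone $W$ is connected, Cohen--Macaulay, and regular in codimension one, so it is normal and integral.

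Near any point of $W\setminus\{0\}$, some ratio $z_j/x_i$ is an invertible function of weight $w-u=1$. Hence $W\setminus\{0\}\to X$ is a locally trivial $\C^*$-bundle, and $X$ is smooth of dimension $n$. The coprime weights $u$ and $w$ each occur at least twice, so $\PP$ is well formed. By the claim, $X$ does not meet $\operatorname{Sing}\PP$.

It remains to estimate
\[
\iota_X=\sum_{l=1}^s(p_l-1)v_l+(n+1)\sum_J(p_J^2-1)w-(n+1)u.
\]
The first term is $(1+o(1))sp_1V$, and the third is $o(V)$. The second is at most
\[
(n+1)s^n(2L)^{2n}\cdot2u=2(n+1)4^nLV=o(sp_1V).\qedhere
\]
\end{proof}

We use Hoeffding's inequality~\cite[Theorem~1]{Hoeffding} in the following form. If $\Sigma$ is a sum of $s$ independent random variables with values in $[0,1]$ and $\lambda>0$, then the probability that $\Sigma\le\mathbb E\Sigma-\lambda s$ is at most $\exp(-2\lambda^2s)$.

\begin{lemma}\label{lem:gap}
Put $M=\lfloor(\frac12-\varepsilon)sp_1V\rfloor$. For large $s$, some integer $m$ with $M-u<m\le M$ does not lie in the semigroup generated by $u,v_1,\ldots,v_s,w$.
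\end{lemma}

\begin{proof}
Denote by $\{\,\cdot\,\}$ the fractional part. Suppose that $m\le M$ and
\[
m=\beta_0u+\sum_{l=1}^s\beta_lv_l+\gamma w
\]
with nonnegative integers $\beta_0,\ldots,\beta_s,\gamma$. Then $\gamma<sp_1V/u\le L^{2n+1}$. Reduction modulo $p_l$ gives $\beta_l\equiv m-\gamma\pmod{p_l}$. Hence
\begin{equation}\label{eq:bad}
\sum_{l=1}^s\left\{\frac{m-\gamma}{p_l}\right\}\le\sum_{l=1}^s\frac{\beta_l}{p_l}\le\frac m{p_1V}\le\left(\frac12-\varepsilon\right)s.
\end{equation}

Now choose $m$ uniformly at random among the $u$ integers in $(M-u,M]$, and fix an integer $\gamma$. By the Chinese remainder theorem, the $s$ fractional parts in~\eqref{eq:bad} are independent. The $l$-th one has mean $\frac12-\frac1{2p_l}$, which is at least $\frac12-\frac\varepsilon2$ for large $s$. By Hoeffding's inequality, their sum is at most $(\frac12-\varepsilon)s$ with probability at most $\exp(-\varepsilon^2s/2)$. Summing over $0\le\gamma<L^{2n+1}$, we find that $m$ lies in the semigroup with probability at most
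\[
s^{7n(2n+1)}\exp(-\varepsilon^2s/2).
\]
This is less than $1$ for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:smooth}, we have $\iota_X\to\infty$ as $s\to\infty$, so $X$ is of general type for large $s$. For the integer $m$ from Lemma~\ref{lem:gap} there are no monomials of degree $m$, and hence $H^0(X,\cO_X(m))=0$. Therefore
\[
F_X>M-u=\left(\frac12-\varepsilon+o(1)\right)\iota_X.
\]
Since $\varepsilon$ is arbitrary, the first assertion follows. Combined with Theorem~\ref{thm:main}, it gives the second.
\end{proof}

\section{Proof of Theorem 1.3}

We return to an arbitrary $X$ as in Section~2. Write
\[
q=\iota+n+1=2r+\eta,\qquad\eta\in\{0,1\}.
\]
We use the factorization of $Q$ and the estimate of elementary symmetric functions from the proof of~\cite[Lemma~4.1]{Prz26}. The difference is that we pair up the roots equal to $-1$ as well, so that the comparison polynomial depends only on $n$ and $\iota$.

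A pair of roots $\zeta,\bar\zeta$ of $Q$, possibly with $\zeta=-1$, gives the factor $(1-t)^2+|1-\zeta|^2t$. Thus
\[
Q(t)=(1+t)^\eta\prod_{\nu=1}^r\bigl((1-t)^2+\lambda_\nu t\bigr),\qquad\lambda_\nu>0.
\]
The product of the $\lambda_\nu$ is the value at $1$ of the polynomial $Q(t)/(1+t)^\eta\in\Z[t]$, so it is at least $1$. By the inequality of arithmetic and geometric means, the elementary symmetric functions $\sigma_j$ of the $\lambda_\nu$ satisfy
\begin{equation}\label{eq:amgm}
\sigma_j\ge\binom rj,
\end{equation}
and $\sigma_1=r$ only if all $\lambda_\nu$ equal $1$. Put $j_0=r-\lfloor n/2\rfloor=\lfloor(\iota-\eta)/2\rfloor+1$, so that $1\le j_0\le\min\{r,\iota\}$.

\begin{lemma}\label{lem:pg}
Let $\gamma_j$ be the coefficient of $t^{\iota-j}$ in $(1+t)^\eta(1-t)^{\iota-\eta-2j}$. Then
\[
p_g(X)=(-1)^{n+1}+\sum_{j=j_0}^r\gamma_j\sigma_j,
\]
where $\gamma_j\ge0$ for $j\ge j_0$, and $\gamma_{j_0}\ge1$.
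\end{lemma}

\begin{proof}
Expanding the product, we get
\[
P(t)=\sum_{j=0}^r\sigma_jt^j(1+t)^\eta(1-t)^{\iota-\eta-2j},
\]
so $p_g(X)=\sum_{j=0}^r\gamma_j\sigma_j$. For $j<j_0$, the expression $(1+t)^\eta(1-t)^{\iota-\eta-2j}$ is a polynomial of degree $\iota-2j$. Hence $\gamma_0=(-1)^{\iota-\eta}=(-1)^{n+1}$, and $\gamma_j=0$ for $0<j<j_0$. For $j\ge j_0$ it is a power series all of whose coefficients are positive integers. Since $j_0\le\iota$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:pg}
The number $p_g(X)$ is at least the coefficient of $t^\iota$ in
\begin{equation}\label{eq:extremal}
\frac{(1+t)^\eta(1-t+t^2)^r}{(1-t)^{n+1}}
=\frac{(1-t^6)^r}{(1-t)^{n+1+\eta-r}(1-t^2)^{r-\eta}(1-t^3)^r}.
\end{equation}
For all $n>0$ and $1\le\iota\le n+2$, this bound is attained by a general intersection of $r$ sextics in
\begin{equation}\label{eq:ambient}
\PP\bigl(1^{(n+1+\eta-r)},2^{(r-\eta)},3^{(r)}\bigr).
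\end{equation}
\end{proposition}

\begin{proof}
The series~\eqref{eq:extremal} is obtained from $P(t)$ by setting all $\lambda_\nu$ equal to $1$, which replaces $\sigma_j$ by $\binom rj$. So the bound follows from Lemma~\ref{lem:pg} and~\eqref{eq:amgm}.

If $1\le\iota\le n+2$, then $1\le r\le n+1$, so the space~\eqref{eq:ambient} is defined. It has dimension $n+r$. It is well formed, since each prime divides at most $r$ of its $n+r+1$ weights. A power of each coordinate is a sextic, so the affine cone over a general intersection of $r$ sextics is smooth outside the origin by Bertini's theorem. The intersection misses the singular locus of~\eqref{eq:ambient}, which has dimension $r-1$. Hence it is smooth and well formed, and its Hilbert series is~\eqref{eq:extremal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pg}]
Lemma~\ref{lem:pg} and~\eqref{eq:amgm} give
\begin{equation}\label{eq:chain}
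p_g(X)+(-1)^n\ge\gamma_{j_0}\sigma_{j_0}\ge\binom{j_0+\lfloor n/2\rfloor}{j_0}\ge\lfloor n/2\rfloor+1,
\end{equation}
which is the required bound. For $\iota=1$ we have $r=\lfloor n/2\rfloor+1$ and $\eta\equiv n\pmod2$, and~\eqref{eq:ambient} is the space named in the theorem. The geometric genus of a smooth well formed intersection of $r$ sextics in it is the number of weights equal to $1$. This number is $n/2$ for even $n$ and $(n+3)/2$ for odd $n$, so the bound is attained by Proposition~\ref{prop:pg}.

Suppose that $n\ge2$ and that equality holds throughout~\eqref{eq:chain}. Then $j_0=1$, $\gamma_1=1$, and $\sigma_1=r$. The first condition means that either $\iota=1$, or $\iota=2$ and $\eta=1$. In the latter case $\gamma_1$ is the coefficient of $t$ in $(1+t)/(1-t)$, which is $2$. Hence $\iota=1$. Since $\sigma_1=r$, all $\lambda_\nu$ equal $1$, and $P(t)$ is the series~\eqref{eq:extremal}. The exponents in a finite product $\prod_{e\ge1}(1-t^e)^{c_e}$ are determined by the product. As no degree equals a weight, the degrees and weights of $X$ can be read off from~\eqref{eq:extremal}, and they are as stated.
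\end{proof}

\section{Consequences}

Let $X$ be as in Theorem~\ref{thm:main}. The Ambro--Kawamata conjecture asks for a section of a divisor $H$ when $H-K_X$ is ample. We obtain one under a weaker assumption.

\begin{corollary}\label{cor:divisors}
Let $H$ be a divisor on $X$. Suppose that either $n$ is odd and $H-\frac12K_X$ is ample, or $n\ge4$ is even and $H-\frac{n+2}{2n+2}K_X$ is ample. Then $H^0(X,\cO_X(H))\ne0$. In no dimension does such a statement hold with a coefficient smaller than $\frac12$.
\end{corollary}

\begin{proof}
For $n=1$ the non-vanishing follows from the Riemann--Roch theorem. For $n\ge3$ the Picard group of $X$ is generated by $\cO_X(1)$, see~\cite[Proposition~2.3]{PST17}, so it follows from Theorem~\ref{thm:main}(i) and~\eqref{eq:even}. The last assertion follows from Theorem~\ref{thm:sharp}.
\end{proof}

The location of the roots of $\chi$ also bounds the geometric genus in terms of the canonical volume. This complements Proposition~\ref{prop:pg} when $\iota_X$ is large compared with $n$.

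\begin{corollary}\label{cor:volume}
One has
\[
p_g(X)+(-1)^n\ge\frac{K_X^n}{2^n\,n!},
\]
and the constant $1/(2^nn!)$ is optimal for every $n>0$.
\end{corollary}

\begin{proof}
The leading coefficient of the Hilbert polynomial is $\delta/n!$, so $K_X^n=\delta\iota^n$. By Lemma~\ref{lem:duality} and~\eqref{eq:taylor},
\[
p_g(X)+(-1)^n=\chi(\iota)\ge\frac\delta{n!}\left(\frac\iota2\right)^n.
\]
For a smooth intersection of $k$ quadrics in $\PP^{n+k}$ we have $Q(t)=(1+t)^k$ and $K_X^n=2^k(k-n-1)^n$. By~\eqref{eq:chi} and the law of large numbers,
\[
\chi(\iota)=\sum_{i=0}^k\binom ki\binom{k-1-i}n=(1+o(1))\frac{2^k}{n!}\left(\frac k2\right)^n
\]
as $k\to\infty$. So the constant cannot be increased.
\end{proof}

\begin{thebibliography}{PSh26}

\bibitem[CV10]{CV}
E.\,Carneiro, J.\,D.\,Vaaler,
\emph{Some extremal functions in Fourier analysis, II},
Trans. Amer. Math. Soc. 362 (2010), 5803--5843; arXiv:0809.4050.

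\bibitem[Go09]{Golyshev}
V.\,Golyshev,
\emph{The canonical strip, I},
arXiv:0903.2076 (2009).

\bibitem[Ho63]{Hoeffding}
W.\,Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem[JY26]{JiangYu}
C.\,Jiang, P.\,Yu,
\emph{Effective nonvanishing for weighted complete intersections of codimension two},
Kyoto J. Math. 66 (2026), no.~4, 887--901.

\bibitem[Ka00]{Kawamata}
Y.\,Kawamata,
\emph{On effective non-vanishing and base-point-freeness},
Asian J. Math. 4 (2000), no.~1, 173--182.

\bibitem[Ma09]{Manivel}
L.\,Manivel,
\emph{The canonical strip phenomenon for complete intersections in homogeneous spaces},
arXiv:0904.2470 (2009).

\bibitem[Mu79]{Mumford}
D.\,Mumford,
\emph{An algebraic surface with $K$ ample, $K^2=9$, $p_g=q=0$},
Amer. J. Math. 101 (1979), 233--244.

\bibitem[Pa25]{Passantino}
A.\,Passantino,
\emph{Effective non-vanishing for weighted complete intersections of low codimension},
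arXiv:2501.13267 (2025).

\bibitem[PST17]{PST17}
M.\,Pizzato, T.\,Sano, L.\,Tasin,
\emph{Effective non-vanishing for Fano weighted complete intersections},
Algebra Number Theory 11 (2017), no.~10, 2369--2395.

\bibitem[Pr26]{Prz26}
V.\,Przyjalkowski,
\emph{Hodge level and effective non-vanishing for smooth weighted complete intersections},
arXiv:2609.11825 (2026).

\bibitem[PSh26]{PSbook}
V.\,Przyjalkowski, C.\,Shramov,
\emph{Weighted Complete Intersections},
De Gruyter Expositions in Mathematics, vol.~79,
Walter de Gruyter, Berlin--Boston, 2026.

\bibitem[RV02]{RV}
F.\,Rodriguez-Villegas,
\emph{On the zeros of certain polynomials},
Proc. Amer. Math. Soc. 130 (2002), 2251--2254.

\bibitem[Yu26]{Yu}
P.\,Yu,
\emph{Effective non-vanishing for quasi-smooth weighted complete intersections},
arXiv:2612.39030 (2026).

\end{thebibliography}
\end{document}
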